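\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{eucal}

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{assumption}[subsection]{Basic Assumption}

\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\capO}{\mathcal{O}}
\newcommand{\capR}{\mathcal{R}}
\newcommand{\capE}{\mathcal{E}}
\newcommand{\capL}{\mathcal{L}}
\newcommand{\capP}{\mathcal{P}}
\newcommand{\capS}{\mathcal{S}}
\newcommand{\capT}{\mathcal{T}}
\newcommand{\capU}{\mathcal{U}}
\newcommand{\capX}{\mathcal{X}}
\newcommand{\capY}{\mathcal{Y}}
\newcommand{\TQ}{\mathsf{TQ}}
\newcommand{\Mod}{\mathsf{Mod}}
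\newcommand{\RMod}{\mathsf{RMod}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Ass}{\mathrm{Ass}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hwedge}{{\mathsf{h}\wedge}}

\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}

\title[Nilpotent algebras need not be $\TQ$-complete]{Nilpotent structured ring spectra need not be $\TQ$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a nilpotent structured ring spectrum cannot, in general, be recovered from its topological Quillen homology, or $\TQ$-homology. For the Lie operad, and for the little $n$-cubes operads with $2\leq n<\infty$, we construct algebras in $MU$-modules whose operations of arity three and higher all vanish, but which are neither $\TQ$-complete nor homotopy complete. We construct commutative algebras of the same kind in every positive characteristic. Thus the retractions of Ching and Harper need not be equivalences, and the Koszul duality conjecture of Francis and Gaitsgory already fails for nilpotent algebras. We also prove that nilpotent associative algebras, and rational nilpotent commutative algebras, are always $\TQ$-complete.
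\end{abstract}

\maketitle

\section{Introduction}

Let $\capR$ be a commutative ring spectrum, and let $\capO$ be an operad in $\capR$-modules with $\capO[0]=0$ and $\capO[1]=\capR$. In particular, all of our algebras are non-unital. Write $\tau_N\capO$ for the quotient operad in which the operations of arity greater than $N$ have been set to zero. Following \cite{CH_nilpotent}, an $\capO$-algebra is \emph{$(N+1)$-nilpotent} if it is the restriction of a $\tau_N\capO$-algebra, and \emph{nilpotent} if this holds for some $N$. The topological Quillen homology of an $\capO$-algebra $X$ is the trivial $\capO$-algebra $\TQ(X)=\tau_1\capO\circ_\capO(X)$, where $\circ_\capO$ is always understood to be derived. Harper and Hess \cite{Harper_Hess} introduced the \emph{$\TQ$-completion} and the \emph{homotopy completion}
\begin{align*}
  X^\wedge_\TQ=\holim_\Delta\TQ^{\bullet+1}(X),
  \qquad
  X^\hwedge=\holim_n\,\tau_n\capO\circ_\capO(X).
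\end{align*}
We call $X$ \emph{$\TQ$-complete}, respectively \emph{homotopy complete}, if its map to the corresponding completion is a weak equivalence.

The $\TQ$-completion is modeled on the integral completion of Bousfield and Kan, who proved that nilpotent spaces are complete \cite{Bousfield_Kan}. It is also the unit of Koszul duality between $\capO$-algebras and ind-conilpotent divided power coalgebras (see \cite[Section 2]{Heuts}), and Francis and Gaitsgory conjectured that this duality is an equivalence on all limits of nilpotent algebras \cite[3.4.5]{Francis_Gaitsgory}. Completeness is known under various connectivity hypotheses \cite{CH_Koszul, Harper_Hess, Schonsheck}; for instance, non-negatively graded nilpotent algebras over a Koszul operad in characteristic zero are homotopy complete \cite[Section 5]{CPRW}. With no such hypothesis, Ching and Harper \cite{CH_nilpotent} proved that a nilpotent algebra is a \emph{retract} of each of its two completions, and deduced a $\TQ$-Whitehead theorem. Zhang \cite{Zhang} extended that theorem to homotopy limits of nilpotent algebras. Heuts \cite{Heuts} showed that homotopy completion is the unit of a second form of Koszul duality, and he disproved the conjecture of Francis and Gaitsgory. His counterexample is a power series ring on infinitely many variables in characteristic zero, which is a limit of nilpotent algebras but is not itself nilpotent. On the other hand, trivial algebras are always $\TQ$-complete, and over a Koszul operad in characteristic zero they are also homotopy complete \cite{Gaitsgory_Rozenblyum}, \cite[Section 13]{Heuts}.

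These results leave open the direct analog of the Bousfield--Kan theorem: is every nilpotent $\capO$-algebra complete? We show that it is not, for most of the classical operads, and that the failure occurs at the first possible stage. For a field $k$, let
\begin{align*}
  \capR_k=k[t_1,t_2,\dots][u^{\pm1}],\qquad |t_i|=0,\quad |u|=2,
\end{align*}
which we regard as a commutative dg ring with zero differential, and hence as a commutative ring spectrum.

\begin{thm}[Nilpotent incompleteness theorem]
\label{MainTheorem}
In each of the following cases there is a $3$-nilpotent $\capO$-algebra in $\capR$-modules that is neither $\TQ$-complete nor homotopy complete.
\begin{itemize}
\item[(a)] $\capO$ is the spectral Lie operad, or the little $n$-cubes operad $E_n$ with $2\leq n<\infty$, and $\capR$ is $\capR_\QQ$ or the complex bordism spectrum $MU$.
\item[(b)] $\capO$ is the commutative operad $E_\infty$, and $\capR=\capR_{\FF_p}$ for any prime $p$.
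\end{itemize}
\end{thm}

For example, there is a dg Lie algebra $X$ over $\capR_\QQ$ with $[[X,X],X]=0$ which is not recovered as the derived primitives of its Chevalley--Eilenberg coalgebra. The cases of $E_1$, and of $E_\infty$ in characteristic zero, behave in the opposite way.

\begin{thm}[Nilpotent completeness theorem]
\label{thm:complete}
Suppose that $\capO=E_1$ and $\capR$ is arbitrary, or that $\capO=E_\infty$ and $\capR$ is rational. Then every nilpotent $\capO$-algebra $X$ is $\TQ$-complete. In fact the map $X\to\{\Tot_s\TQ^{\bullet+1}(X)\}_s$ is an equivalence of pro-$\capR$-modules.
\end{thm}

Harper and Zhang \cite{Harper_Zhang} suggested that a limit of nilpotent algebras might fail to be \emph{$\TQ$-good}, meaning that its $\TQ$-completion map might fail to be a $\TQ$-equivalence. The second part of the next result shows that no limit is needed.

\begin{cor}
\label{cor:main}
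\begin{itemize}
\item[(a)] Let $1\leq n\leq\infty$. Nilpotent $E_n$-algebras are $\TQ$-complete over all commutative ring spectra if and only if $n=1$. They are $\TQ$-complete over all rational commutative ring spectra if and only if $n=1$ or $n=\infty$.
\item[(b)] The algebras $X$ of Theorem \ref{MainTheorem} are not $\TQ$-good, and $X^\wedge_\TQ$ is not $\TQ$-complete.
\end{itemize}
\end{cor}

Our approach is to study all $3$-nilpotent algebras at once. The fibers of the $\TQ$-completion tower are given by right $\capO$-modules $\Phi_s$, and we show that no transition map $\Phi_s\to\Phi_1$ vanishes naturally on $3$-nilpotent algebras (Theorem \ref{thm:essential}). For degree reasons, a natural null-homotopy would have to lie in a finite stage of a certain filtration of $\TQ$-homology. These finite stages map to modules that receive no maps from nilpotent right modules, and this leads to a contradiction. For Lie algebras the modules in question are truncations of the Weil complex. For commutative algebras they come from cochains on wedges of circles, and we use an instance of Mandell's \cite{Mandell} vanishing of $\TQ$-homology for mod $p$ cochains. We then detect each transition map on a finite diagram of algebras, and use local cohomology to turn the diagram into a single algebra over a polynomial ring.

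\begin{rem}
The last step is the reason for the coefficient rings in Theorem \ref{MainTheorem}. We do not know whether there are such examples, for these operads, over a field or over the sphere spectrum.
\end{rem}

We work in the language of $\infty$-categories \cite{HTT, HA}, so that limits, colimits, fibers and tensor products are derived unless we say otherwise. By rectification \cite{Pavlov_Scholbach}, our examples have models in symmetric spectra that are $3$-nilpotent in the point-set sense of \cite{CH_nilpotent}. Degrees are homological, and $\Map$ denotes the mapping spectrum.

\section{Right modules and the $\TQ$-resolution}

Let $k$ be a field or the sphere spectrum, and let $\capO$ be an operad in $k$-modules with $\capO[0]=0$ and $\capO[1]=k$. It acts on modules over any commutative $k$-algebra $\capR$ by extension of scalars. Symmetric sequences will vanish in arity zero, except where a unit $k$ has visibly been adjoined. We write $I=\tau_1\capO$ for the unit symmetric sequence.

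We recall some standard facts about the stable $\infty$-category $\RMod_\capO$ of right $\capO$-modules; see \cite{Fresse_modules}. Limits and colimits are computed aritywise. The tensor product $\otimes$ of symmetric sequences lifts to $\RMod_\capO$, and $\capO$ and its truncations are $\capO$-algebras in $\RMod_\capO$. A right module is the same as a $k$-linear presheaf on the category with objects $a\geq1$ in which the morphisms from $a$ to $j$ are $\capO^{\otimes j}[a]$. In particular $\Map(\capO,M)\simeq M[1]$. If $X$ is an $\capO$-algebra in a presentably symmetric monoidal stable $k$-linear $\infty$-category, we write
\begin{align*}
  M(X):=M\circ_\capO(X)
\end{align*}
for the coend of $M$ against the functor $j\mapsto X^{\otimes j}$. This construction preserves colimits and tensor products in $M$, preserves filtered colimits in $X$, and commutes with colimit-preserving $k$-linear symmetric monoidal functors.

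Let $U$ be the functor that gives a symmetric sequence the trivial right action. Its left adjoint is $Q(M)=M\circ_\capO I$. We call modules in the image of $U$ \emph{trivial}; every module concentrated in a single arity is trivial. Define
\begin{align*}
  \Phi(M):=\fib(M\to UQM),\qquad \Phi_s:=\Phi^s(\capO),
\end{align*}
and let $\capO^{>s}$ be the fiber of $\capO\to\tau_s\capO$. Note that $\Phi_1=\capO^{>1}$.

\begin{prop}
\label{prop:towers}
For every $\capO$-algebra $X$ there are natural fiber sequences of towers
\begin{align*}
  \Phi_s(X)\to X\to\Tot_{s-1}\TQ^{\bullet+1}(X),
  \qquad
  \capO^{>s}(X)\to X\to\tau_s\capO\circ_\capO(X).
\end{align*}
Moreover, the map $\Phi_s\to\Phi_1$ factors through $\capO^{>s}\to\capO^{>1}$.
\end{prop}

\begin{proof}
The second sequence is immediate. By associativity of $\circ_\capO$, the $\TQ$-resolution of $X$ is the value at $X$ of the cosimplicial right module $(UQ)^{\bullet+1}\capO$. The fiber of $\capO\to\Tot_{s-1}(UQ)^{\bullet+1}\capO$ is the total fiber of the $s$-cube obtained by iterating $\id\to UQ$ (compare \cite[2.14]{MNN}). Since $UQ$ is exact, this total fiber is $\Phi_s$. Finally, $M\to UQM$ is an equivalence in the lowest arity of $M$. Hence $\Phi_s$ is concentrated in arities greater than $s$, which gives the factorization.
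\end{proof}

\begin{defn}
A right module is \emph{nilpotent} if it lies in the thick subcategory generated by the trivial modules. A right module $M$ is \emph{torsion-free} if $\Map(N,M)\simeq0$ for every trivial module $N$, and hence for every nilpotent module $N$.
\end{defn}

Torsion-free modules are closed under shifts, extensions, retracts and limits. The cofiber of $\Phi_s\to\capO$ is nilpotent, so
\begin{align}
\label{eq:restriction}
  \Map(\Phi_s,M)\simeq\Map(\capO,M)\simeq M[1]
  \qquad\text{if $M$ is torsion-free.}
\end{align}

We impose the following hypothesis for the remainder of this section. It holds for the Lie operad over $\QQ$ and for the commutative operad over any field \cite{Fresse_partition}.

\begin{assumption}
\label{assumption}
The ring $k$ is a field, and for each $w\geq1$ the bar construction $B:=I\circ_\capO I$ has the homology of $B[w]$ concentrated in degree $w-1$.
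\end{assumption}

\begin{prop}
\label{prop:vanishing}
Let $s\geq0$, and let $N$ be a right module such that, for every $w$, the homology of $N[w]$ lies in degrees less than $w-s-1$. Then every map $\Phi_s\to N$ is null.
\end{prop}

\begin{proof}
We first show that the homology of $Q(\Phi_s)[w]$ is concentrated in degree $w-s-1$. This is clear for $s=0$, since $Q(\capO)=I$. For any $M$, the map $QM\to QUQM=QM\circ B$ is split by the counit. So $\Sigma Q(\Phi_{s+1})$ is a retract of $Q(\Phi_s)\circ B$. In arity $w$, the latter is a direct sum of terms
\begin{align*}
  Q(\Phi_s)[a]\otimes B[w_1]\otimes\dots\otimes B[w_a],\qquad w_1+\dots+w_a=w.
\end{align*}
By induction these have homology in degree $(a-s-1)+(w-a)=w-s-1$, as required.

The module $N$ is the limit of its truncations by arity, and the layers of this tower are the trivial modules $N[w]$. Thus $\Map(\Phi_s,N)$ is the limit of a tower with layers $\Map_{\Sigma_w}(Q(\Phi_s)[w],N[w])$. Each layer has homotopy groups only in negative degrees, and therefore so does the limit.
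\end{proof}

The map that we wish to study is the composite
\begin{align*}
  \xi_s\colon\Phi_s\longrightarrow\Phi_1\longrightarrow\Phi_1\circ_\capO\tau_2\capO
\end{align*}
of right $\capO$-modules. Let $K$ be one of the two ideals $\capO^{>2}\subset\capO$, so that $\capO/K$ is $\tau_2\capO$ or $0$. Regard $\capO$ and $\capO/K$ as $\capO$-algebras in $\RMod_\capO$, and consider the square
\begin{align}
\label{eq:square}
\xymatrix{
  \capO\ar[r]\ar[d] & \TQ(\capO)\ar[d]\\
  \capO/K\ar[r] & \TQ(\capO/K)
}
\end{align}
Let $W(K)$ be the fiber of the right-hand map. Passing to vertical fibers gives a map $K\to W(K)$.

\begin{prop}
\label{prop:criterion}
Suppose that this map factors as
\begin{align*}
  K\to W_1(K)\to W_2(K)\to\cdots\to\colim_tW_t(K)\simeq W(K),
\end{align*}
naturally with respect to the inclusion $\capO^{>2}\subset\capO$. Put $W_0(K)=0$ and $G_t(K)=W_t(K)/W_{t-1}(K)$, and assume the following for all $t\geq1$.
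\begin{itemize}
\item[(i)] The homology of $G_t(\capO^{>2})[w]$ lies in degrees at most $w-t-1$.
\item[(ii)] The modules $\capO$ and $G_t(\capO)$ are torsion-free.
\item[(iii)] The map $\capO\to W_t(\capO)$ is an equivalence in arity one.
\end{itemize}
Then $\xi_s$ is not null for any $s\geq1$.
\end{prop}

\begin{proof}
Let $P$ be the total fiber of \eqref{eq:square} for $K=\capO^{>2}$. Computing it in the two possible orders gives
\begin{align*}
  P\simeq\fib(\Phi_1\to\Phi_1\circ_\capO\tau_2\capO)
  \simeq\fib\bigl(\capO^{>2}\to W(\capO^{>2})\bigr).
\end{align*}
Suppose that $\xi_s$ is null. Then the canonical map $\Phi_s\to\capO$ lifts to $P$. Put $P_s(K)=\fib(K\to W_s(K))$. The cofiber of $P_s(\capO^{>2})\to P$ has an exhaustive increasing filtration with layers $\Sigma^{-1}G_t(\capO^{>2})$, for $t>s$. By (i), its homology in arity $w$ lies in degrees at most $w-s-3$. By Proposition \ref{prop:vanishing}, the map $\Phi_s\to P$ therefore lifts to $P_s(\capO^{>2})$. It follows that the canonical map factors as
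\begin{align*}
  \Phi_s\to P_s(\capO^{>2})\to P_s(\capO)\to\capO.
\end{align*}
By (ii) and (iii), the module $P_s(\capO)$ is torsion-free and vanishes in arity one. So $\Map(\Phi_s,P_s(\capO))\simeq0$ by \eqref{eq:restriction}, and $\Phi_s\to\capO$ is null. But $\capO$ is torsion-free, and under \eqref{eq:restriction} this map corresponds to $1\in\capO[1]=k$. This is a contradiction.
\end{proof}

\section{The Lie and commutative operads}

In this section we verify the hypotheses of Proposition \ref{prop:criterion} for two operads, and so obtain the following theorem. Here $\Lie$ is the classical Lie operad, concentrated in degree zero, and $\Com$ is the non-unital commutative operad.

\begin{thm}
\label{thm:essential}
Suppose that $k=\QQ$ and $\capO=\Lie$, or that $k=\FF_p$ and $\capO=\Com$. Then $\xi_s$ is not null for any $s\geq1$.
\end{thm}

We begin with the Lie operad, for which we use strict dg right modules. Write $L$ for $\Lie$ regarded as a Lie algebra in right modules. As a Lie algebra in symmetric sequences it is free on $I$. Let $\capU$ be its enveloping algebra, with augmentation ideal $\capU_+$. For a dg Lie algebra $\mathfrak{g}$, let $\CE(\mathfrak{g})=\Sym(\Sigma\mathfrak{g})$ be the Chevalley--Eilenberg chain complex and $\CE^+(\mathfrak{g})$ its reduced part. Then $\mathfrak{g}\to\TQ(\mathfrak{g})$ is modeled by the inclusion $\mathfrak{g}\to\Sigma^{-1}\CE^+(\mathfrak{g})$.

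If $N$ is an $L$-module in right modules, the complex $\CE(L;N)$ computes the derived tensor product of $\QQ$ and $N$ over $\capU$. Since $\capU$ is a tensor algebra in symmetric sequences, $\capU_+$ is a free $\capU$-module there. This gives a cofiber sequence of right modules
\begin{align}
\label{eq:two_term}
  \capU_+\otimes_\capU N\to N\to\CE(L;N),
\end{align}
in which the tensor product is underived.

For $a\geq1$, let $V$ be the graded vector space with basis $x_1,\dots,x_a$ in degree $-1$. Let $\capL_a$ be the free graded Lie algebra on $V$ with differential $dx_i=-\frac12[x_i,x_i]$. This dg Lie algebra is familiar as a model for a finite discrete space \cite{Lazarev_Markl}. For a right module $M$ concentrated in degree zero, let $M\{\capL_a\}$ be the \emph{underived} relative composition product of $M$ and $\capL_a$. It is a complex with underlying graded vector space $\bigoplus_w(M[w]\otimes V^{\otimes w})_{\Sigma_w}$, and the functor $M\mapsto M\{\capL_a\}$ is exact and symmetric monoidal.

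\begin{prop}
\label{prop:test}
Let $M$ be a right $\Lie$-module concentrated in degree zero. If $M\{\capL_a\}$ is acyclic for every $a\geq1$, then $M$ is torsion-free.
\end{prop}

\begin{proof}
The trivial modules are generated under colimits and shifts by the modules $I^{\otimes a}$, so it suffices to show that $\Map(I^{\otimes a},M)\simeq0$. Since $\CE(L)\simeq\QQ\oplus\Sigma I$, the module $\Sigma^aI^{\otimes a}$ is a retract, up to homotopy, of
\begin{align*}
  C:=\CE^+(L^{\times a}),
\end{align*}
which is the positive arity part of $\CE(L)^{\otimes a}$. Forgetting the differential, $C$ is the free right module on the symmetric sequence $w\mapsto(V^*)^{\otimes w}$. The differential of a generator involves only generators of lower arity, so $C$ is cofibrant. Hence $\Map(C,M)$ is computed by the complex
\begin{align*}
  \prod_{w\geq1}(M[w]\otimes V^{\otimes w})^{\Sigma_w}.
\end{align*}
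The $w$-th factor lies in degree $-w$, so the product is also the direct sum. Use the norm to identify invariants with coinvariants. The Chevalley--Eilenberg differential brackets two inputs that belong to the same factor of $L^{\times a}$. Its dual is therefore induced by the derivation $x_i\mapsto-\frac12[x_i,x_i]$, up to an overall choice of sign for the $x_i$. The complex is thus isomorphic to $M\{\capL_a\}$.
\end{proof}

\begin{prop}
\label{prop:lie_torsion_free}
The right modules $\Sym^tL$ and $\CE(L;\Sym^tL)$ are torsion-free for all $t\geq1$.
\end{prop}

\begin{proof}
The enveloping algebra of $\capL_a$ is the tensor algebra $T(V)$ with $dx_i=-x_i^2$. Its augmentation ideal is a direct sum of tensor products of the complexes $x_i\QQ[x_i]$. These are acyclic, because $d(x_i^m)=-x_i^{m+1}$ for odd $m$. By the Poincar\'e--Birkhoff--Witt theorem, $\capL_a$ is acyclic. Hence so is $(\Sym^tL)\{\capL_a\}=\Sym^t\capL_a$.

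Next fix $i$, and consider the differential $d_i=d+\ad x_i$ on $\capL_a$. The elements $y_i=-x_i$ and $y_j=x_j-x_i$, for $j\neq i$, are free generators. They satisfy $d_iy_j=-\frac12[y_j,y_j]$ for all $j$, including $j=i$. So $(\capL_a,d_i)\cong(\capL_a,d)$, and $\Sym^t\capL_a$ is also acyclic for $d_i$. Now
\begin{align*}
  (\capU_+\otimes_\capU\Sym^tL)\{\capL_a\}
  =T(V)_+\otimes_{T(V)}\Sym^t\capL_a
  =\bigoplus_{i=1}^a x_i\otimes\Sym^t\capL_a,
\end{align*}
with differential $d(x_i\otimes y)=-x_i\otimes d_iy$. This complex is therefore acyclic. The result follows from Proposition \ref{prop:test} and \eqref{eq:two_term}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:essential} for $\Lie$]
Let $K$ be $L^{>2}$ or $L$. The cone $L_K=L\oplus\Sigma K$ on the inclusion $K\subset L$ is a dg Lie algebra, with $L$ acting on $\Sigma K$ by the adjoint action and $[\Sigma K,\Sigma K]=0$. The inclusion $L\to L_K$ is a model for $L\to L/K$. Hence
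\begin{align*}
  W(K)\simeq\Sigma^{-2}\bigl(\CE(L_K)/\CE(L)\bigr)
  =\Sigma^{-2}\bigl(\Sym(\Sigma L)\otimes\Sym^{\geq1}(\Sigma^2K)\bigr).
\end{align*}
The bracket part of the differential preserves the number of factors from $K$, and the internal differential lowers it by one. Let $W_t(K)$ be the subcomplex with at most $t$ such factors. Then
\begin{align*}
  G_t(K)=\Sigma^{2t-2}\CE(L;\Sym^tK),
\end{align*}
and $K\to W(K)$ factors through the inclusion of $K$ as the $0$-chains of $W_1(K)=\CE(L;K)$. All of this is natural in $K$.

By \eqref{eq:two_term}, the homology of $G_t(K)$ lies in degrees $2t-2$ and $2t-1$. If $K=L^{>2}$, then $G_t(K)[w]$ vanishes unless $w\geq3t$, and in that case $2t-1\leq w-t-1$. This proves condition (i) of Proposition \ref{prop:criterion}. Condition (ii) is Proposition \ref{prop:lie_torsion_free}. Condition (iii) holds because the arity one part of $W_t(L)$ consists only of the $0$-chains $L[1]$.
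\end{proof}

Now let $\capO=\Com$, over a field $k$. Right modules are contravariant functors on the category of non-empty finite sets and surjections. For a finite pointed complex $Y$, let $C(Y)$ be the right module
\begin{align*}
  C(Y)[w]=\tilde C_*(Y^{\wedge w};k),
\end{align*}
on which surjections act by diagonal maps. It underlies the tensor of the algebra $\capO$ with the pointed space $Y$ (see \cite{Kuhn}). In particular, $C(S^0)=\capO$, and $C(S^1)$ is the suspension of $\capO$ in the category of algebras.

\begin{prop}
\label{prop:com_torsion_free}
If $k=\FF_p$, and $Y$ is $S^0$ or a finite wedge of circles, then $C(Y)$ is torsion-free.
\end{prop}

\begin{proof}
Let $E=\tilde C^*(Y;k)$ be the non-unital cochain algebra. The module $C(Y)$ is the $k$-linear dual of the functor $w\mapsto E^{\otimes w}$, so $\Map(M,C(Y))\simeq\Hom_k(M(E),k)$. If $M=U(N)$ is trivial, then $M(E)\simeq N\circ\TQ(E)$. It therefore suffices to show that $\TQ(E)\simeq0$. This is an instance of a phenomenon discovered by Mandell \cite{Mandell}; here is a direct argument.

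The functor $\TQ$ commutes with suspension, and the suspension of an augmented commutative algebra $A$ is $k\otimes_Ak$. If $G$ is a finite pointed set, then the suspension of $k^G$ is $k$. This settles the case $Y=S^0$. If $Y$ is a wedge of circles, then $C^*(Y;k)\simeq\colim_GC^*(BG;k)$, where $G$ runs over the finite $p$-group quotients of $\pi_1Y$. Indeed, the two sides agree on $H^0$ and $H^1$, and a free pro-$p$ group has cohomological dimension at most one \cite[I.4.2]{Serre}. A finite $p$-group acts nilpotently on every $\FF_p$-module, so the Eilenberg--Moore theorem in Dwyer's form \cite{Dwyer} identifies the suspension of $C^*(BG;k)$ with $k^G$. The double suspension of $C^*(Y;k)$ is therefore $k$, and $\TQ(E)\simeq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:essential} for $\Com$]
Let $K$ be $\capO^{>2}$ or $\capO$, and let $Z(K)$ be the cofiber of $\capO\to\capO/K$ in the category of $\capO$-algebras in $\RMod_\capO$. Since $\TQ$ preserves cofiber sequences, the map $K\to W(K)$ is the composite
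\begin{align*}
  K\to\Sigma^{-1}Z(K)\to\Sigma^{-1}\TQ(Z(K)).
\end{align*}
Filter the right module $I$ by the arity of its cells; that is, let $F_t$ be the left Kan extension of the restriction of $I$ to arities at most $t$. Then $F_1=\capO$, the colimit of the $F_t$ is $I$, and $F_t/F_{t-1}$ is the free right module on $B[t]$ in arity $t$. Put $W_t(K)=\Sigma^{-1}F_t(Z(K))$. Then
\begin{align*}
  G_t(K)\simeq\Sigma^{-1}\bigl(B[t]\otimes Z(K)^{\otimes t}\bigr)_{h\Sigma_t}.
\end{align*}
In each arity, $\Sigma_t$ freely permutes the summands of $Z(K)^{\otimes t}$. So these homotopy orbits introduce no higher homology, and they agree with the homotopy fixed points.

Let $A=k\oplus\capO$. Then $k\oplus Z(K)\simeq k\otimes_A(A/K)$, and so $Z(K)\simeq\Sigma(k\otimes_AK)$. The Koszul resolution of $k$ shows that $(k\otimes_A\capO^{>2})[w]$ is computed by a complex with one basis element, of degree $w-|S|$, for each subset $S\subset\{1,\dots,w\}$ with $|S|\geq3$. Thus $Z(\capO^{>2})[w]$ has homology in degrees at most $w-2$. Consequently $G_t(\capO^{>2})[w]$ has homology in degrees at most $-1+(t-1)+(w-2t)=w-t-2$. This proves (i).

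We have $Z(\capO)=C(S^1)$. Its $t$-th tensor power is a retract of the coproduct of $t$ copies of this algebra, which is $C(\bigvee_tS^1)$. Condition (ii) now follows from Proposition \ref{prop:com_torsion_free}, since $B[t]$ is perfect over $k$ and torsion-free modules are closed under limits. Finally, $\capO\to\Sigma^{-1}C(S^1)$ is an equivalence in arity one, and $G_t(\capO)[1]=0$ for $t\geq2$. This proves (iii).
\end{proof}

\section{Construction of incomplete algebras}

Throughout this section, until the proof of Theorem \ref{MainTheorem}, the pair $(k,\capO)$ is $(\QQ,\Lie)$ or $(\FF_p,\Com)$. Our task is to pass from the maps $\xi_s$ to homotopy groups of actual algebras. We do this first for diagrams of algebras. By an \emph{ordinary} algebra we mean a Lie or commutative algebra in $k$-vector spaces.

\begin{prop}
\label{prop:diagram}
For each $s\geq1$ there is a finite poset $J$, and a $J$-indexed diagram $\capX$ of ordinary $3$-nilpotent algebras, such that the map
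\begin{align*}
  \pi_*\holim_J\Phi_s(\capX)\to\pi_*\holim_J\Phi_1(\capX)
\end{align*}
is nonzero.
\end{prop}

\begin{proof}
Let $\capS$ be the non-unital associative operad over $\QQ$ if $\capO=\Lie$, and let $\capS=\capO$ if $\capO=\Com$. Put $\capT=\tau_2\capS$. In both cases there is a map $\capO\to\capS$, and right $\capS$-modules are functors $\capE^\op\to\Mod_k$ for an ordinary category $\capE$. The objects of $\capE$ are the sets $\{1,\dots,a\}$ with $a\geq1$. Its morphisms are the surjections, equipped in the associative case with a linear order on each fiber.

\emph{Step 1. There is a diagram of spectra $N$ on $\capE^\op$ and a map $N\to\Phi_s\circ_\capO\capT$ whose composite
\begin{align*}
  h\colon N\to\Phi_s\circ_\capO\capT\to\Phi_1\circ_\capO\capT=:M
\end{align*}
is not null as a map of diagrams of spectra.} If $\capO=\Com$, let $N$ be the module $\Phi_s$ for the commutative operad over the sphere spectrum. Then $k\otimes N\simeq\Phi_s$, and we take $h$ to be adjoint to $\xi_s$. If $\capO=\Lie$, the map of operads $\tau_2\capO\to\capT$ has a retraction, because the sign representation is a summand of $\QQ[\Sigma_2]$. By Theorem \ref{thm:essential}, the map $\Phi_s\to\Phi_1\circ_\capO\capT$ of right $\capO$-modules is therefore not null. Take $h$ to be the adjoint map of right $\capS$-modules, with source $N=\Phi_s\circ_\capO\capS$. It remains non-null as a map of diagrams of spectra, since $\QQ$-modules form a full subcategory of spectra.

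\emph{Step 2. There is a finite poset $J$ and a functor $\varphi\colon J\to\capE^\op$ such that $h$ induces a nonzero map $\pi_*\holim_JN\varphi\to\pi_*\holim_JM\varphi$.} Each value of $M$ has finite-dimensional homology, so $M$ is the dual of its dual $M^\vee$. For any diagram of spectra $N'$ we obtain
\begin{align*}
  \pi_0\Map(N',M)\cong\Hom_k\bigl(\pi_0(N'\otimes_\capE M^\vee),k\bigr).
\end{align*}
Hence a non-null map from a filtered colimit to $M$ is non-null on some term. We have $N\simeq\colim_r\Sigma^{-r}\Sigma^\infty\Omega^\infty\Sigma^rN$, and $\Sigma^\infty Y$ is naturally a retract of $\Sigma^\infty_+Y$ for pointed $Y$. So there is a diagram of spaces $Y$ and a map $\Sigma^{-r}\Sigma^\infty_+Y\to N$ on which $h$ is not null.

Write the $\infty$-category of elements of $Y$ as the filtered union of its finite simplicial subsets $D$. Then $Y$ is the filtered colimit of diagrams $Y_D$, where $Y_D$ is the colimit of the representable functors indexed by $D$. These satisfy $\Map(\Sigma^\infty_+Y_D,N')\simeq\holim_DN'$. For some $D$, therefore, $h$ induces a nonzero map $\pi_*\holim_DN\to\pi_*\holim_DM$. Finally, a finite simplicial set receives a map from a finite poset along which restriction preserves homotopy limits \cite[4.2.3.14--4.2.3.16]{HTT}.

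\emph{Step 3.} Let $X_a$ be the ordinary algebra spanned by the monomials of length one and two in variables $x_1,\dots,x_a$, with all longer monomials set to zero. The variables commute if $\capO=\Com$. They do not commute if $\capO=\Lie$, and we then give $X_a$ the commutator bracket. A morphism $f\colon a'\to a$ of $\capE$ induces a map $X_a\to X_{a'}$ that sends $x_i$ to the product of the variables in $f^{-1}(i)$. This defines a diagram $X_\bullet$ of ordinary $3$-nilpotent algebras on $\capE^\op$.

The vector space $X_a^{\otimes j}$ is graded by $\NN^a$, and its part of degree $(1,\dots,1)$ is $\capT^{\otimes j}[a]$. The operations of $\capO$ preserve degrees. The morphism $f$ acts on degrees by an injection $\NN^a\to\NN^{a'}$ that takes $(1,\dots,1)$ to $(1,\dots,1)$. Thus $\capT^{\otimes j}[a]$ is a direct summand of $X_a^{\otimes j}$, as a functor of both variables with values in vector spaces. Taking coends, we find that $M'\circ_\capO\capT$ is a retract of the diagram $M'(X_\bullet)$, naturally in the right $\capO$-module $M'$. By Steps 1 and 2, the diagram $\capX=X_\bullet\circ\varphi$ has the required property.
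\end{proof}

The next proposition converts diagrams into modules. It uses only the standard idempotents of local cohomology. For a finite set $J$, let $\capP(J)$ be its poset of subsets, and let $k[t_J]$ be the polynomial ring on variables $t_j$, $j\in J$.

\begin{prop}
\label{prop:cubes}
Give $\Fun(\capP(J),\Mod_k)$ the objectwise tensor product. There is a colimit-preserving $k$-linear symmetric monoidal functor
\begin{align*}
  F\colon\Fun(\capP(J),\Mod_k)\to\Mod_{k[t_J]}
\end{align*}
such that the total fiber of a cube $G$ is naturally a retract of the underlying $k$-module of $F(G)$.
\end{prop}

\begin{proof}
The corepresentable cube $h_S$ has value $k$ on the supersets of $S$ and value $0$ elsewhere. We have $h_S\otimes h_{S'}=h_{S\cup S'}$, and the objectwise tensor product is the Day convolution for the union of subsets. Let $\Gamma_j$ be the fiber of $k[t_J]\to k[t_J][t_j^{-1}]$. The map $\Gamma_j\to k[t_J]$ becomes an equivalence after tensoring with $\Gamma_j$, so $\Gamma_j$ is an idempotent coalgebra (see \cite[4.8.2]{HA}). Hence $S\mapsto\bigotimes_{j\in S}\Gamma_j$ is a symmetric monoidal functor on $\capP(J)^\op$. Let $F$ be its colimit-preserving $k$-linear extension.

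As a diagram of $k$-modules, $S\mapsto F(h_S)$ is the external tensor product of $|J|$ copies of the arrow $\Sigma^{-1}(k[t^{\pm1}]/k[t])\to k[t]$. This arrow splits according to powers of $t$, and the summand corresponding to $t^{-1}$ is $\Sigma^{-1}k\to0$. The underlying functor of $F$ therefore has a colimit-preserving summand that sends $h_J$ to $\Sigma^{-|J|}k$ and every other $h_S$ to $0$. The total fiber preserves colimits and has the same restriction to the corepresentable cubes, so it is equivalent to this summand.
\end{proof}

\begin{prop}
\label{prop:long}
For each $s\geq1$ there is a $\tau_2\capO$-algebra $X_s$ in $\capR_k$-modules such that $\pi_*\Phi_s(X_s)\to\pi_*\Phi_1(X_s)$ is nonzero.
\end{prop}

\begin{proof}
Choose $J$ and $\capX$ as in Proposition \ref{prop:diagram}. Define a cube $\capY$ of ordinary algebras on $\capP(J)$ by $\capY(S)=\capX(\max S)$ if $S$ is a non-empty chain in $J$, and $\capY(S)=0$ otherwise. This is a functor, because a subset that lies between two non-empty chains is a non-empty chain.

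Let $M$ be a right module. On non-empty subsets, $M(\capY)$ is right Kan extended from the poset of non-empty chains, since no chain contains a non-chain. Restriction along the functor $\max$, from non-empty chains to $J$, preserves homotopy limits. Indeed, the non-empty chains with maximum at most $j$ form the barycentric subdivision of a cone. Since $M(\capY(\emptyset))=0$, the total fiber of $M(\capY)$ is $\Sigma^{-1}\holim_JM(\capX)$.

Identify $k[t_J]$ with a subring of $\capR_k$ by numbering the elements of $J$, and put $X_s=\capR_k\otimes_{k[t_J]}F(\capY)$. This is a $\tau_2\capO$-algebra, and
\begin{align*}
  M(X_s)\simeq\capR_k\otimes_{k[t_J]}F(M(\capY)).
\end{align*}
The module $k[t_J]$ is a summand of $\capR_k$. By Proposition \ref{prop:cubes}, $\Sigma^{-1}\holim_JM(\capX)$ is therefore a retract of $M(X_s)$, naturally in $M$. Now apply this to the map $\Phi_s\to\Phi_1$.
\end{proof}

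\begin{proof}[Proof of Theorem \ref{MainTheorem}]
We first treat the pairs $(k,\capO)$ of this section, with $\capR=\capR_k$. Let $X=\bigoplus_sX_s$. More precisely, $X$ is the colimit of the $\tau_2\capO$-algebras $X_1\times\dots\times X_m$ along the maps that insert a zero. It is $3$-nilpotent.

Let $\{T_j\}_{j\geq1}$ be either of the towers $\{\Phi_j\}$ and $\{\capO^{>j}\}$. By Proposition \ref{prop:towers}, we must show that $\holim_jT_j(X)\not\simeq0$. The functors $T_j$ preserve filtered colimits and the zero object. The inclusions and projections of the factors $X_s$ therefore exhibit the tower $\{\bigoplus_sT_j(X_s)\}_j$ as a retract of $\{T_j(X)\}_j$.

By Propositions \ref{prop:towers} and \ref{prop:long}, the map $\pi_*T_s(X_s)\to\pi_*T_1(X_s)$ is nonzero for every $s$. Since $u$ is invertible, there is a single degree $d\in\{0,1\}$ in which it is nonzero for infinitely many $s$. Put $A_{j,s}=\pi_dT_j(X_s)$, and write $q$ for the transition maps in the variable $j$. Choose elements $a_s\in A_{s,s}$, infinitely many of which have nonzero image in $A_{1,s}$.

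Suppose that $\holim_jT_j(X)\simeq0$. By the Milnor sequence, $\lim_jA_{j,s}=0$ for each $s$, and $\lim^1_j\bigoplus_sA_{j,s}=0$. The second statement provides elements $b_j=(b_{j,s})_s\in\bigoplus_sA_{j,s}$ with
\begin{align*}
  b_j-q(b_{j+1})=a_j\qquad(j\geq1).
\end{align*}
Fix $s$. The elements $b_{j,s}$ with $j>s$ are compatible under $q$, so they vanish by the first statement. It follows that $b_{s,s}=a_s$, and that $b_{1,s}$ is the image of $a_s$ in $A_{1,s}$. Thus $b_1$ has infinitely many nonzero components, which is impossible. This proves (b), and it proves (a) for the operad $\Lie$ over $\capR_\QQ$.

An operadic shift of $\Lie$ has the same category of algebras as $\Lie$, and the equivalence is compatible with truncations and with both completions. So the result holds for every such shift. This includes the rationalization of the spectral Lie operad \cite{Ching}.

Let $2\leq n<\infty$. Over $\QQ$, the operad $E_n$ is equivalent to its homology \cite{Kontsevich, Lambrechts_Volic, GNPR}, which is the $n$-Poisson operad. The bracket generates a shifted Lie operad $\Lie_n$, and setting the product to zero gives a retraction
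\begin{align*}
  \Lie_n\to E_n\to\Lie_n.
\end{align*}
Let $X$ be the $\Lie_n$-algebra just constructed, and regard it as a $3$-nilpotent $E_n$-algebra by means of the second map. Both completions are functorial for maps of operads. So each completion map of $X$ as a $\Lie_n$-algebra is a retract of the corresponding completion map of $X$ as an $E_n$-algebra. Neither of the latter can be an equivalence.

It remains to pass to $MU$. We have $\pi_*MU\otimes\QQ=\QQ[z_1,z_2,\dots]$ with $|z_i|=2i$, so the rationalization of $MU$ is the free rational commutative ring spectrum on the classes $z_i$. Inverting $z_1$ gives $\capR_\QQ$, with $u=z_1$ and $t_i=z_{i+1}z_1^{-i-1}$. Thus $\capR_\QQ$ is a smashing localization of $MU$. The forgetful functor from $\capR_\QQ$-modules to $MU$-modules preserves limits, colimits and non-empty tensor products. It therefore preserves both completions, and the same algebras serve as examples over $MU$.
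\end{proof}

\section{Associative and rational commutative algebras}

It remains to prove Theorem \ref{thm:complete}. Let $\capO=\Ass$ be the non-unital associative operad over the sphere spectrum $k$, or let $\capO=\Com$ over $k=\QQ$. We compare the $\TQ$-completion tower with the Adams tower of the augmentation. The latter is a standard tool in descent theory \cite{MNN} and in the study of derived completions \cite{Bhatt}, and Proposition \ref{prop:descent} is the usual nilpotence argument for it.

For an $\capO$-algebra $X$ in a category with unit object $\mathbf{1}$, put $A=\mathbf{1}\oplus X$ and
\begin{align*}
  K_n(X)=X\otimes_AX\otimes_A\dots\otimes_AX\qquad(\text{$n$ factors}).
\end{align*}
Applying $X\to A$ to the first factor makes these into a tower over $K_1(X)=X$. Taking $X=\capO$ in $\RMod_\capO$ gives a tower of right modules $K_n$, and $K_n(X)$ is its value at $X$.

\begin{prop}
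\label{prop:descent}
If $X$ is a $\tau_N\capO$-algebra, then $K_{n+N}(X)\to K_n(X)$ is null for every $n\geq1$.
\end{prop}

\begin{proof}
Filter $X$ by the $A$-bimodules $(\tau_N\capO)^{>i}\circ_{\tau_N\capO}(X)$, for $0\leq i\leq N$. Each layer comes from a bimodule over $k\oplus\tau_N\capO$ that is concentrated in a single arity, so $A$ acts on it through the augmentation. Hence $K_n(X)$ has a filtration of length $N$ by left $A$-modules whose layers are restricted from $\mathbf{1}$. For such a layer $Y$, the map $Y\to\mathbf{1}\otimes_AY$ has a retraction, and so $X\otimes_AY\to Y$ is null. By induction on the filtration, the $N$-fold iterate of the natural transformation $X\otimes_A(-)\to\id$ is null on $K_n(X)$.
\end{proof}

\begin{prop}
\label{prop:adams_nilpotent}
The cofiber of $K_n\to\capO$ is a nilpotent right module.
\end{prop}

\begin{proof}
Let $A=k\oplus\capO$ and $H=k\otimes_Ak$. The cofiber of $K_{n+1}\to K_n$ is $k\otimes_AK_n$. Writing each factor of $K_n$ as the fiber of $A\to k$, we see that it is the total fiber of a finite cube whose vertices are tensor powers of $H$. Tensor products of trivial modules are trivial, so it suffices to show that the positive arity part of $H$ is trivial.

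For $\Ass$, this part is $\Sigma I$. For $\Com$, it is $C(S^1)$. A self-map of $S^1$ of degree two induces an endomorphism $\psi$ of $C(S^1)$, which acts on the homology in arity $w$ as multiplication by $2^w$. The fiber of $\psi-2^w$ is concentrated in arity $w$, so it is a trivial module. Its homology surjects onto that of $C(S^1)[w]$, and over $\QQ$ we can choose a $\Sigma_w$-equivariant section. This gives a map from the trivial module $C(S^1)[w]$ to $C(S^1)$ which is an equivalence in arity $w$. The sum of these maps over all $w$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
Let $\{T_n\}$ be either of the towers $\{K_n\}$ and $\{\Phi_n\}$. In both cases $\capO/T_n$ is nilpotent. In both cases, too, the map $Q(T_{n+1})\to Q(T_n)$ is null. For $\{\Phi_n\}$, this is because $QM\to QUQM$ has a retraction. For $\{K_n\}$, it is Proposition \ref{prop:descent} applied to the $\tau_1\capO$-algebra $I$ in symmetric sequences.

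It follows that $\colim_n\Map(T_n,N)\simeq0$ for every trivial module $N$, and hence for every nilpotent module $N$. So the tower $\{\capO/T_n\}$ of nilpotent modules pro-corepresents the functor $\Map(\capO,-)$ on nilpotent modules. The two towers $\{\capO/K_n\}$ and $\{\capO/\Phi_n\}$ are therefore equivalent as pro-objects under $\capO$. Passing to fibers and evaluating at $X$ gives an equivalence of pro-objects $\{K_n(X)\}\simeq\{\Phi_n(X)\}$. If $X$ is nilpotent, the first of these is zero by Proposition \ref{prop:descent}. The theorem now follows from Proposition \ref{prop:towers}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (a) combines Theorems \ref{MainTheorem} and \ref{thm:complete}. For (b), note that $X$ and $X^\wedge_\TQ$ are both homotopy limits of nilpotent algebras. A $\TQ$-equivalence between such algebras is a weak equivalence \cite{Zhang}, so $X\to X^\wedge_\TQ$ is not a $\TQ$-equivalence. Finally, $X$ is a retract of $X^\wedge_\TQ$ by \cite{CH_nilpotent}, and retracts of $\TQ$-complete algebras are $\TQ$-complete. So $X^\wedge_\TQ$ is not $\TQ$-complete.
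\end{proof}

\end{document}
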